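\documentclass{amsart}
\usepackage{mathptmx, amssymb, mathtools, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\to}{\longrightarrow}

\begin{document}
\title{On isolated singularities with negative $b$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maithani, Singh, and Watanabe showed that a normal graded isolated singularity with negative $b$-invariant need not have $F$-regular type, even if it is standard-graded and Cohen-Macaulay.
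We give a short, self-contained proof of their theorem.
Each of our examples is the weight zero subring of a trinomial hypersurface, and one monomial shows that none of them has $F$-regular type.
The argument also yields a Cohen-Macaulay example in dimension three, the least dimension possible.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a normal $\NN$-graded domain, finitely generated over a field ${[R]}_0$, with homogeneous maximal ideal $\frakm$.
Its graded canonical module $\omega_R$ is the graded dual of $H^{\dim R}_\frakm(R)$, see \cite{GW}.
Okuma, Watanabe, and Yoshida \cite{OWY} introduced the \emph{$b$-invariant}
\begin{equation*}
b(R)\colonequals\min\{i\in\ZZ \mid {[\Hom_R(\omega_R,R)]}_i\neq 0\}.
\end{equation*}
They conjectured that, in characteristic zero, an isolated singularity with $b(R)<0$ has $F$-regular type, and proved this in dimension two, \cite[Conjecture~2.3, Proposition~3.4]{OWY}.

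Maithani, Singh, and Watanabe \cite[Theorem~3.2]{MSW} disproved the conjecture in each dimension $d\ge3$.
Their examples can be taken standard-graded if $d=4$, Cohen-Macaulay if $d\ge4$, and both if $d\ge5$.
Their proof, the only one that we know of, has two stages.
One first needs an auxiliary ring that does not have $F$-regular type.
In the Cohen-Macaulay cases this comes from a theorem of Kurano, Sato, Singh, and Watanabe \cite[Theorem~3.1]{KSSW}, where $F$-regularity is ruled out using the local cohomology of symbolic powers of the canonical module.
One then applies one of two Segre product constructions, and tracks the canonical module through a change of grading, \cite[Lemma~3.1]{MSW}.

In Section~\ref{section:counterexamples} we write the examples down in one step, as invariant rings for the multiplicative group acting on a hypersurface.
There is no auxiliary ring and no change of grading.
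A single Mayer-Vietoris sequence gives the canonical module and the Cohen-Macaulay property, and the failure of $F$-regularity is checked from the definition of tight closure.
The outcome, Theorem~\ref{theorem:main}, contains all of \cite[Theorem~3.2]{MSW}, and extends the Cohen-Macaulay assertion to $d=3$.
The standard facts that we use are listed in Section~\ref{section:generalities}.

Several ingredients come from earlier work.
The use of one variable of double weight to obtain a standard-graded ring with $b(R)<0$ is from \cite{MSW}; indeed, the first member of our family~(B) is their four-dimensional standard-graded example.
The equation in family~(C) is modeled on the bigraded hypersurfaces of \cite[Example~7.3]{Singh}, suggested there by Hara, and on those of \cite{KSSW} and \cite[Remark~3.3]{MSW}.
Computing local cohomology by separating positive and negative weights is a familiar technique for torus invariants and diagonal subalgebras, compare \cite{VdB, CHTV}, and the resulting formula for $\omega_R$ is a weighted form of \cite[Theorem~3.1\,(2)]{KSSW}.
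Lemma~\ref{lemma:tight} adapts the classical calculation that $x^2$ lies in the tight closure of $(y,z)$ modulo $x^3+y^3+z^3$.

\section{Generalities}
\label{section:generalities}

\subsection*{Weights and degrees}

We work with $\ZZ^2$-gradings, and call the two components of a bidegree the \emph{weight} and the \emph{degree}.
The weight, denoted $\wt$, corresponds to an action of the multiplicative group $G$, so we write $M^G$ for the weight zero part of a bigraded module~$M$.
The functor $(-)^G$ is exact, and $M^G$ is graded by degree.

Let $P$ be a polynomial ring over a field $k$, bigraded so that the variables are homogeneous, and let $S$ be a bigraded quotient of $P$.
By Gordan's lemma, $S^G$ is generated over $k$ by finitely many monomials.
It is a direct summand of $S$ as an $S^G$-module, and hence is a normal domain whenever $S$ is one.

\subsection*{Local cohomology}

If $I\subseteq P$ is generated by $c$ of the variables, then $H^i_I(P)=0$ for $i\neq c$, and $H^c_I(P)$ has a $k$-basis consisting of the Laurent monomials in which precisely those $c$ variables have negative exponent.
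For bigraded ideals $I$ and $J$ of $P$, the Mayer-Vietoris sequence
\begin{equation}
\label{equation:MV}
\cdots\to H^i_I(S)\oplus H^i_J(S)\to H^i_{IJ}(S)\to H^{i+1}_{I+J}(S)\to H^{i+1}_I(S)\oplus H^{i+1}_J(S)\to\cdots
\end{equation}
is exact and preserves bidegrees.
We refer to \cite{BS} for these facts.

\subsection*{Tight closure}

Let $\fraka$ be an ideal of a domain of characteristic $p>0$.
For $q$ a power of $p$, let $\fraka^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\fraka$.
An element $u$ lies in the \emph{tight closure} $\fraka^*$ if there is a nonzero element $c$ with $cu^q\in\fraka^{[q]}$ for all $q$.
In an $F$-regular ring, one has $\fraka^*=\fraka$ for each ideal $\fraka$; see \cite{HH}.

A finitely generated algebra over a field $k$ of characteristic zero has \emph{$F$-regular type} if, for a model over a finitely generated $\ZZ$-subalgebra of $k$, the fibers over a dense set of closed points are $F$-regular.
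As is standard, the choice of model does not matter.

\section{Counterexamples: invariant rings of trinomial hypersurfaces}
\label{section:counterexamples}

Fix a field $k$ of characteristic zero and an integer $d\ge3$, and put $n\colonequals d-1$. Set
\begin{equation*}
P\colonequals k[x_1,x_2,x_3,y_1,\dots,y_n],\qquad S\colonequals P/fP,\qquad R\colonequals S^G,
\end{equation*}
where $f$ and the bigrading are given by one of the columns below.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{(A)}\quad d\ge3 & \text{(B)}\quad d\ge4 & \text{(C)}\quad d\ge5\\
\hline
f & y_1x_1^3+x_2^3+x_3^3 & x_1^3+x_2^3+x_3^3 & y_1x_1^3+y_2x_2^3+y_3x_3^3\\
\wt x_i & 2,\,1,\,1 & 1,\,1,\,1 & 1,\,1,\,1\\
\wt y_j & -3,-1,\dots,-1 & -1,\dots,-1,-2 & -1,\dots,-1,-2\\
\deg x_i & 1,\,1,\,1 & 0,\,0,\,0 & 0,\,0,\,0\\
\deg y_j & 0,\,1,\dots,1 & 1,\dots,1 & 1,\dots,1\\
\hline
(\wt f,\deg f) & (3,3) & (3,0) & (2,1)
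\end{array}
\end{equation*}
In each case, the variables of degree zero have nonzero weights of the same sign.
Hence the bigraded components of $P$ are finite-dimensional, and $R$ is $\NN$-graded with ${[R]}_0=k$.
In cases~(B) and~(C), a monomial of weight zero is a product of elements
\begin{equation*}
x_iy_j\ \text{ with }j<n,\qquad\text{and}\qquad x_ix_\ell y_n.
\end{equation*}
These have degree one, so $R$ is standard-graded in those two cases.

Set $I\colonequals(x_1,x_2,x_3)P$, $J\colonequals(y_1,\dots,y_n)P$, and $\frakn\colonequals I+J$.
The homogeneous maximal ideal $\frakm$ of $R$ is generated by the nonconstant monomials of weight zero.
Each of these is divisible by some $x_iy_j$. Conversely, for all $i,j$, there is a monomial $x_i^ay_j^b$ of weight zero with $a,b>0$.
Thus $\frakm S$ and $IJS$ have the same radical.

\begin{lemma}
\label{lemma:isolated}
The ring $R$ is a normal domain of dimension $d$, and is regular away from~$\frakm$.
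\end{lemma}

\begin{proof}
The polynomial $f$ is irreducible, and for each $i$, either $3x_i^2$ or $x_i^3$ is among its partial derivatives.
So $S$ is a hypersurface of dimension $d+1$ that is regular outside $V(IS)$, a set of codimension two.
By Serre's criterion $S$ is normal, and hence so is $R$.

Let $r$ be a nonconstant monomial of weight zero, divisible, say, by $x_iy_j$.
Then $S_r$ is regular.
Since $\wt x_i$ and $\wt y_j$ are coprime, $S_r$ contains a unit $t$ of weight one, and so it is the Laurent polynomial ring $R_r[t,t^{-1}]$.
It follows that $R_r$ is regular of dimension $d$.
\end{proof}

\begin{lemma}
\label{lemma:canonical}
One has $b(R)<0$. In cases {\rm(A)} and {\rm(C)}, the ring $R$ is Cohen-Macaulay.
\end{lemma}

\begin{proof}
We use the exact sequence
\begin{equation}
\label{equation:hypersurface}
0\to fP\to P\to S\to0.
\end{equation}
The monomial basis shows that all weights occurring in $H^n_J(P)$ are positive.
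As $\wt f>0$, the same holds for $H^n_J(fP)$, so $H^i_J(S)^G=0$ for each $i$.
Likewise, the weights occurring in $H^3_I(P)$ are at most $-\wt(x_1x_2x_3)$, so $H^i_I(S)^G=0$ for $i\neq2$.
The module $H^2_I(S)$ embeds in $H^3_I(fP)$, where the weights are at most $\wt f-\wt(x_1x_2x_3)$.
This bound is $-1$ in cases~(A) and~(C), so in those cases $H^2_I(S)^G=0$ as well.

The \v Cech complex on generators of $\frakm$ gives $H^i_\frakm(R)=H^i_{IJ}(S)^G$.
The weight zero part of~\eqref{equation:MV} therefore yields
\begin{equation}
\label{equation:comparison}
H^i_\frakm(R)\ \cong\ H^{i+1}_\frakn(S)^G
\end{equation}
for $i\ge3$ in all cases, and for every $i$ in cases~(A) and~(C).
Since $S$ is Cohen-Macaulay of dimension $d+1$, the second assertion follows.

Let $\pi$ be the product of all the variables of $P$.
By~\eqref{equation:hypersurface}, the module $H^{d+1}_\frakn(S)$ is the kernel of $H^{d+2}_\frakn(fP)\to H^{d+2}_\frakn(P)$.
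The bigraded $k$-dual of this map is the inclusion $\pi P\subseteq(\pi/f)P$, whose cokernel is a free $S$-module $S\Omega$, with $\Omega$ the class of $\pi/f$.
Dualizing~\eqref{equation:comparison} for $i=d$, we obtain
\begin{equation*}
\omega_R\ \cong\ (S\Omega)^G.
\end{equation*}
Now take $g$ to be the monomial shown here:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \text{(A)} & \text{(B)} & \text{(C)}\\
\hline
g & y_1y_2^{n-2} & y_n^2y_2^{n-3} & y_n^2y_2^{n-4}\\
(\wt g,\deg g) & (-n-1,\ n-2) & (-n-1,\ n-1) & (-n,\ n-2)\\
(\wt\Omega,\deg\Omega) & (-n-1,\ n-1) & (-n-1,\ n) & (-n,\ n-1)
\end{array}
\end{equation*}
The $S$-linear map $S\Omega\to S$ with $\Omega\longmapsto g$ is injective, preserves weights, and lowers degrees by one.
It restricts to an injective map $\omega_R\to R$ of degree $-1$, so $b(R)\le-1$.
\end{proof}

\begin{lemma}
\label{lemma:tight}
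The ring $R$ does not have $F$-regular type.
\end{lemma}

\begin{proof}
The construction of $R$ makes sense over $\ZZ[1/3]$ and commutes with base change.
It thus suffices to replace $k$ by an arbitrary field of positive characteristic $p\neq3$, in which case $S$ and $R$ are still domains, and to find an ideal of $R$ that is not tightly closed.
In all three cases, the monomials $x_1^2y_1$, $x_2$, $x_3$ have weight $1$, and $y_2$ has weight $-1$, so we may set
\begin{equation*}
u\colonequals x_1^2y_1y_2\ \in\ R\qquad\text{and}\qquad \fraka\colonequals(x_2y_2,\ x_3y_2)R.
\end{equation*}
The ideal $(x_1^3,x_2,x_3)P$ contains $f$ but not $u$, so $u\notin\fraka$.

Given a power $q$ of $p$, put $m\colonequals\lceil 2q/3\rceil$; then $2q\le3m\le2q+2$ and $m\le q$.
The relation $f=0$ gives $x_1^3y_1\in(x_2,x_3)^3S$, and hence
\begin{equation*}
(x_1^3y_1)^m\ \in\ (x_2,x_3)^{2q}S\ \subseteq\ (x_2^q,x_3^q)S.
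\end{equation*}
The monomial $u^{q+1}=x_1^{2q+2}y_1^{q+1}y_2^{q+1}$ is a multiple of $(x_1^3y_1)^my_2^q$, so it belongs to $\fraka^{[q]}S$.
Taking weight zero parts, we get $u\cdot u^q\in\fraka^{[q]}$.
As this holds for each $q$, we have $u\in\fraka^*$.
\end{proof}

\begin{theorem}
\label{theorem:main}
Let $k$ be a field of characteristic zero, and let $d\ge3$.
There is a normal $\NN$-graded domain $R$ of dimension $d$, finitely generated over ${[R]}_0=k$, that has an isolated singular point, satisfies $b(R)<0$, and does not have $F$-regular type.
One may choose $R$ to be
\begin{enumerate}[\quad\rm(1)]
\item Cohen-Macaulay, for each $d\ge3$;
\item standard-graded, for each $d\ge4$;
\item both standard-graded and Cohen-Macaulay, for each $d\ge5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lemma:isolated}--\ref{lemma:tight} to the families (A), (B), and (C), respectively.
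The point $\frakm$ is indeed singular, for otherwise $R$ would be a polynomial ring, and so of $F$-regular type.
\end{proof}

By \cite[Proposition~3.4]{OWY} there is no such ring in dimension two, so the bound in~(1) is sharp.
We close by writing out the smallest case.

\begin{example}
Take $d=3$ in family~(A).
Then $R$ is the subring of
\begin{equation*}
k[x_1,x_2,x_3,y_1,y_2]/(y_1x_1^3+x_2^3+x_3^3)
\end{equation*}
generated by the elements $x_2y_2$, $x_3y_2$, $x_1x_2y_1$, $x_1x_3y_1$ of degree two, and the elements
\begin{equation*}
x_1y_2^2,\quad x_1^2y_1y_2,\quad x_2^3y_1,\quad x_2^2x_3y_1,\quad x_2x_3^2y_1,\quad x_3^3y_1
\end{equation*}
of degree three.
The one remaining indecomposable monomial of weight zero, $x_1^3y_1^2$, equals $-x_2^3y_1-x_3^3y_1$.
Here $\Omega$ has bidegree $(-3,1)$, and the map $\omega_R\to R$ of degree $-1$ is induced by $\Omega\longmapsto y_1$.
\end{example}

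\begin{thebibliography}{KSSW}

\bibitem[BS]{BS}
M.~P.~Brodmann and R.~Y.~Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, second edition, Cambridge University Press, Cambridge, 2013.

\bibitem[CHTV]{CHTV}
A.~Conca, J.~Herzog, N.~V.~Trung, and G.~Valla, \emph{Diagonal subalgebras of bigraded algebras and embeddings of blow-ups of projective spaces}, Amer. J. Math. \textbf{119} (1997), 859--901.

\bibitem[GW]{GW}
S.~Goto and K.-i.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem[HH]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c con-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[KSSW]{KSSW}
K.~Kurano, E.-i.~Sato, A.~K.~Singh, and K.-i.~Watanabe, \emph{Multigraded rings, diagonal subalgebras, and rational singularities}, J. Algebra \textbf{322} (2009), 3248--3267.

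\bibitem[MSW]{MSW}
A.~Maithani, A.~K.~Singh, and K.-i.~Watanabe, \emph{On the $b$-invariant of a normal graded ring}, arXiv:2609.32003.

\bibitem[OWY]{OWY}
T.~Okuma, K.-i.~Watanabe, and K.-i.~Yoshida, \emph{Nearly Gorenstein normal graded rings}, arXiv:2602.04222.

\bibitem[Si]{Singh}
A.~K.~Singh, \emph{Veronese subrings and tight closure}, Pacific J. Math. \textbf{192} (2000), 399--413.

\bibitem[VdB]{VdB}
M.~Van den Bergh, \emph{Cohen-Macaulayness of semi-invariants for tori}, Trans. Amer. Math. Soc. \textbf{336} (1993), 557--580.

\end{thebibliography}

\end{document}
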